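\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\DDbar}{\overline{\mathbb{D}}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\tp}{\mathrm{TP}}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
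\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{$K$-Theory of Truncated Polynomials and Roots in the Unit Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Riggenbach's computation of the $p$-adic $K$-theory of $R[x]/x^e$, for $R$ perfectoid, in terms of big Witt vectors. The Schur--Cohn recursion for polynomials with roots in the unit disc exhibits each weight of the cyclic bar construction as the fiber of a map between two spheres. Over $R$ this map is given by one element of $A_{\inf}(R)$, and the cyclotomic Frobenius determines that element up to a unit. The same method proves Riggenbach's formula for F-smooth rings of $\cN$-dimension at most one, whose statement we correct in two places.
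\end{abstract}

\tableofcontents

\section{Introduction}

Hesselholt and Madsen \cite{HM2} computed the algebraic $K$-theory of $k[x]/x^e$ for a perfect field $k$ of characteristic $p$. Their proof has two halves. The first finds the equivariant homotopy type of a cyclic bar construction from the facet structure of regular cyclic polytopes. The second computes the fixed points of $\thh(k)$ smashed with representation spheres. Speirs \cite{Speirs} showed that over such a field it is enough to know the homology of the cyclic bar construction together with Connes' operator. Mathew \cite{Mathew} (for $e=2$ and $p$ odd) and Sulyma \cite{Sul1} recovered the result from crystalline cohomology.

The computation was extended to all perfectoid rings by Riggenbach \cite{Rig} and, independently, by Sulyma \cite[Remark 1.3 and Section 4.2]{Sul1}. Both proofs start from the polytope theorem. Riggenbach then filters the spectra $\thh^{hC_{p^m}}$ and $\thh^{tC_{p^m}}$ by quasisyntomic descent, twists them by representation spheres, and computes the cofibers of Verschiebung maps. Sulyma uses representation-graded $\mathrm{TR}$. In recent work he singles out the difficulty of the polytope theorem as the main drawback of that route \cite[Section 1]{Sul2}.

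We give a proof which needs none of these tools.

\begin{thm}[{\cite[Theorem 1.1]{Rig}}]\label{thm:perfectoid}
Let $R$ be a perfectoid ring and let $e,r\geq 1$. Then
\[K_{2r-1}(R[x]/x^e,(x);\ZZ_p)\cong \WW_{re}(R)/V_e\WW_r(R),\]
and the relative $K$-groups in even degrees vanish.
\end{thm}

The method also applies to the larger class of rings studied in \cite{Rig}, which includes smooth curves over perfectoid rings and complete discrete valuation rings of mixed characteristic with perfect residue field. The statement uses the Nygaard filtration $\cN^{\geq *}$ and the line bundles $\cI_m$ on the quasisyntomic site, which we recall in Subsection~\ref{ssec:sheaves}. For $n\geq 1$ put $m=v_p(n)$ and $t=\fl{(n-1)/e}$, and define
\[\cL_t=\bigotimes_{l=1}^t\cI_{v_p(l)},\qquad
\cJ_n=\begin{cases}\cI_m&\text{if }e\nmid n,\\ (\phi^{m-v_p(e)})^*\cI_{v_p(e)}&\text{if }e\mid n,\end{cases}\]
\[\cF_{n,r}=\cL_t^{-1}\{r-1\}\otimes\Big(\cN^{\geq r-\ce{n/e}}\big/\big(\cJ_n\otimes\cN^{\geq r-\fl{n/e}}\big)\Big).\]

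\begin{thm}\label{thm:curves}
Let $S$ be an F-smooth ring with $\dim_\cN(S)\leq 1$ and let $r\geq 2$. Then
\[K_{2r-1}(S[x]/x^e,(x);\ZZ_p)\cong\prod_{n\leq re<pn}H^0(S,\cF_{n,r}),\qquad
K_{2r-2}(S[x]/x^e,(x);\ZZ_p)\cong\prod_{n\leq re<pn}H^1(S,\cF_{n,r}).\]
\end{thm}

\begin{rem}
This is \cite[Theorem 1.2]{Rig}, where $n$ is written $up^{s-1}$, with two changes. One inequality there has to be strict, and the line bundle $\cI^{\fl{t/p}}$ has to be replaced by $\cL_t$. Section~\ref{sec:comments} shows by examples that both changes are necessary. Neither affects Theorem~\ref{thm:perfectoid}. We do not revisit the applications in \cite{Rig} to $\mathrm{TR}$ and to the orders of $K$-groups.
\end{rem}

The proof of Theorem~\ref{thm:perfectoid} occupies Sections~\ref{sec:polynomials}--\ref{sec:perfectoid} and rests on two observations. First, the weight $n$ part $B_n$ of the cyclic bar construction is a space of polynomials with roots on the unit circle. If we let the roots move into the disc we get a sphere, and the quotient by $B_n$ is again a sphere. This replaces the polytopes. Second, we never need to identify the map between these spheres. Over $R$ it is given by an element $f_n\in A_{\inf}(R)$, which is a unit if $p\nmid n$. The cyclotomic Frobenius shows that, up to a unit, $f_{pn}$ is $\phi(\xi f_n)$ if $e\nmid n$ and $\phi(f_n)$ if $e\mid n$. This recursion produces the kernels of Fontaine's maps $A_{\inf}(R)\to W_h(R)$, and so the Witt vectors. It replaces the second half of the earlier proofs.

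Several ingredients are due to others. The reduction to finitely many weights in Section~\ref{sec:tc} follows \cite{Speirs,HN,Rig}. Proposition~\ref{prop:spheres} is a weak form of \cite[Theorem B]{HM2}. It is also a topological counterpart of the two-term de Rham complex of \cite{Sul1}, from which we take the use of floors and ceilings. Passing from the circle to the disc is a geometric version of passing to $\thh$ relative to $\mathbb{S}[x]$, as in \cite{BMS2,LW}. The recursion in Lemma~\ref{lem:schur} is due to Schur and Cohn \cite{Schur,Cohn}, and the filtration in Lemma~\ref{lem:sphere} is of a kind introduced by Arnold \cite{Arnold}. The line bundles attached to representation spheres in Section~\ref{sec:curves} were found in \cite[Section 4]{Rig}; see also \cite{Sul2}. To our knowledge, the proof of Proposition~\ref{prop:spheres} and the determination of $f_n$ by the Frobenius alone are new.

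\section{The results used in the proof of Theorem~\ref{thm:perfectoid}}\label{sec:background}

This section fixes notation and states the standard results that we use.

Let $\TT\subset\CC$ be the unit circle. Let $\CC(l)$ be its character of weight $l$, and put $\lambda_k=\CC(1)\oplus\dots\oplus\CC(k)$. Group actions on spectra are Borel actions, and a pointed space also denotes its suspension spectrum. A spectrum is \emph{$k$-truncated} if its homotopy groups vanish above degree $k$. Once a ring $S$ is fixed we write $T=\thh(S;\ZZ_p)$, with Frobenius $\phi_T\colon T\to T^{tC_p}$. For a finite spectrum $Z$ with $\TT$-action we write
\[\tc^-[Z]=(T\otimes Z)^{h\TT},\qquad \tp[Z]=(T\otimes Z)^{t\TT}.\]

\subsection{Trace methods}

\begin{enumerate}
\item[(A)] For a nilpotent ideal, relative $K$-theory and relative $\tc$ agree after $p$-completion \cite{McCarthy}.

\item[(B)] Let $E$ be a $p$-complete bounded below spectrum with $\TT$-action. Then $E^{t\TT}\simeq(E^{tC_p})^{h\TT}$, and the fiber of $\can\colon E^{h\TT}\to E^{t\TT}$ is $\Sigma E_{h\TT}$. If $E$ is cyclotomic, then $\tc(E)$ is the fiber of $\phi-\can\colon E^{h\TT}\to E^{t\TT}$ \cite[Corollary 1.5, Corollary I.4.3, Lemma II.4.2]{NS}.

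\item[(C)] Let $\Pi_e=\{0,1,x,\dots,x^{e-1}\}$ be the pointed monoid with $x^e=0$. Its cyclic bar construction splits as $\bigvee_{n\geq0}B_n$ according to the total degree in $x$, with $B_0=S^0$, and
\[\thh(S[x]/x^e)\simeq\bigoplus_{n\geq 0}\thh(S)\otimes B_n.\]
Edgewise subdivision gives homeomorphisms $B_n\cong B_{pn}^{C_p}$, equivariant for $\TT\cong\TT/C_p$. The Frobenius is induced by these and by the Frobenius of $\thh(S)$. See \cite[Theorem 7.1]{HM1}, or \cite{Speirs} for the language of \cite{NS}.
\end{enumerate}

\subsection{Perfectoid rings and Witt vectors}

Let $R$ be a perfectoid ring. Let $A=A_{\inf}(R)$, with its Frobenius automorphism $\phi$.

\begin{enumerate}
\item[(D)] For $S=R$ the cofiber of $\phi_T$ is $(-2)$-truncated, and
\[\pi_*T=R[u],\qquad \tc^-_*=A[u,v]/(uv-\xi),\qquad \tp_*=A[v^{\pm1}].\]
Here $|u|=2$, $|v|=-2$, and $\xi$ generates the kernel of $\theta\colon A\to R$. The map $\can$ inverts $v$, and the cyclotomic Frobenius is $\phi$ in degree zero \cite[Theorem 6.1, Propositions 6.2 and 6.3]{BMS2}.

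\item[(E)] The element $\xi$ is a nonzerodivisor, and $A/\big(\xi\,\phi^{-1}(\xi)\cdots\phi^{1-h}(\xi)\big)\cong W_h(R)$ \cite[Lemmas 3.9, 3.10 and 3.12]{BMS1}. For $h=0$ both sides are zero.

\item[(F)] Let $\Lambda$ be a set of positive integers closed under taking divisors. For a $\ZZ_{(p)}$-algebra $R$ we have $\WW_\Lambda(R)\cong\prod_{p\nmid n'}W_{|\Lambda\cap n'p^{\NN}|}(R)$ \cite[Proposition 1.10]{Hes}.
\end{enumerate}

\section{Two computations with polynomials}\label{sec:polynomials}

In this section we write $B_n$ as the fiber of a map between two spheres.

Let $\DD$ be the open unit disc. For $\Omega\subseteq\CC$, let $P_n(\Omega)$ be the space of monic complex polynomials of degree $n$ with all roots in $\Omega$. This is the $n$-th symmetric power of $\Omega$. An element $\zeta\in\TT$ acts by rotating the roots, so it multiplies the coefficient of $z^{n-l}$ by $\zeta^l$. Hence $P_n(\DD)\cong P_n(\CC)=\lambda_n$ equivariantly, while $P_n(\DDbar)$ is compact and contractible. Put
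\[V_n=\{f\in P_n(\DDbar):\text{every root of $f$ on $\TT$ has multiplicity less than $e$}\},\qquad U_n=V_n\cap P_n(\TT).\]
Then $V_n$ is open in $P_n(\DDbar)$, and $U_n$ is closed in $V_n$. Define one-point compactifications
\[X_n=V_n^+,\qquad Y_n=(V_n\setminus U_n)^+.\]
All pairs of compact spaces below are semialgebraic, so they can be triangulated. This can be done compatibly with the action of $C_p$.

\begin{prop}\label{prop:spheres}
For $n\geq1$ there is a cofiber sequence of pointed $\TT$-spaces $B_n\to X_n\to Y_n$ with the following properties.
\begin{enumerate}
\item As spectra with $\TT$-action, $X_n\simeq S^{\lambda_{\fl{n/e}}}$ and $Y_n\simeq S^{\CC(n)\oplus\lambda_{\fl{(n-1)/e}}}$. In particular they are spheres of dimensions $2\fl{n/e}$ and $2\ce{n/e}$.
\item The map $X_n\to Y_n$ is the restriction of $X_{pn}\to Y_{pn}$ to the $C_p$-fixed points. If $p\nmid n$, then $B_n^{C_p}$ is a point.
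\end{enumerate}
\end{prop}

We first compute $Y_n$ in terms of $X_{n-1}$, and then compute $X_n$.

\subsection{The Schur--Cohn recursion}

For a monic polynomial $h=\prod(z-\alpha)$ of degree $d$, put $h^*(z)=z^d\,\overline{h(1/\bar z)}=\prod(1-\bar\alpha z)$.

\begin{lem}\label{lem:schur}
The map $(a,g)\mapsto zg+ag^*$ is a homeomorphism $\DD\times V_{n-1}\to V_n\setminus U_n$. It is equivariant if $\TT$ acts on $\DD$ with weight $n$. Hence $Y_n\cong S^{\CC(n)}\wedge X_{n-1}$.
\end{lem}

\begin{proof}
If $f=zg+ag^*$, then $f(0)=a$ and $f^*=g^*+\bar azg$. Therefore
\[f-af^*=(1-|a|^2)\,zg.\]
These formulas are mutually inverse homeomorphisms between $\DD\times P_{n-1}(\CC)$ and the space of $f\in P_n(\CC)$ with $|f(0)|<1$. They are equivariant because $\zeta$ sends $g(z)$ to $\zeta^{n-1}g(z/\zeta)$ and $g^*(z)$ to $g^*(z/\zeta)$.

Suppose that $h$ has all its roots in $\DDbar$. Then $h^*/h$ is holomorphic and of modulus at most $1$ on $\{|z|\geq1\}$. Indeed this holds for each factor $(1-\bar\alpha z)/(z-\alpha)$, which is constant when $|\alpha|=1$. Now write
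\[f=zg\cdot\Big(1+a\frac{g^*}{zg}\Big),\qquad (1-|a|^2)\,zg=f\cdot\Big(1-a\frac{f^*}{f}\Big).\]
If either $f$ or $g$ has all its roots in $\DDbar$, then one of the two brackets has no zeros or poles on $\{|z|\geq1\}$. So $f$ and $g$ have the same roots there, with the same multiplicities. Thus $f\in V_n$ if and only if $g\in V_{n-1}$. Finally, $f\in V_n$ lies outside $U_n$ exactly when $|f(0)|<1$.
\end{proof}

\subsection{Representation spheres}

Let $c=\fl{n/e}$. Consider the equivariant map $P_c(\DDbar)\to P_n(\DDbar)$ given by $g\mapsto z^{n-ec}g^e$. The preimage of $V_n$ is $P_c(\DD)$, so we obtain a map $\iota_n\colon S^{\lambda_c}\to X_n$.

\begin{lem}\label{lem:sphere}
For every $n\geq0$ the map $\iota_n$ is an isomorphism on integral homology.
\end{lem}

\begin{proof}
Let $F_k\subseteq P_n(\DDbar)$ be the closed set of polynomials divisible by $h^e$ for some $h\in P_k(\TT)$. Each element of $F_k\setminus F_{k+1}$ is uniquely of the form $h^ef$ with $h\in P_k(\TT)$ and $f\in V_{n-ek}$. Hence
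\[F_k/F_{k+1}\cong P_k(\TT)_+\wedge X_{n-ek}.\]
The preimage $G_k\subseteq P_c(\DDbar)$ of $F_k$ consists of the polynomials with at least $k$ roots on $\TT$. In the same way $G_k/G_{k+1}\cong P_k(\TT)_+\wedge S^{\lambda_{c-k}}$, and the induced map $G_k/G_{k+1}\to F_k/F_{k+1}$ is $\mathrm{id}\wedge\iota_{n-ek}$.

By induction on $n$, these maps are homology isomorphisms for $k\geq1$. Therefore so is $G_1\to F_1$. The map $G_0\to F_0$ is a homology isomorphism because both spaces are contractible. It follows that $\iota_n\colon G_0/G_1\to F_0/F_1$ is one as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spheres}]
The cyclic circle has $q+1$ simplices in degree $q$, and its realization is $\TT$ with the rotation action. A $q$-simplex $(x^{i_0},\dots,x^{i_q})$ of the cyclic bar construction of $\{1,x,x^2,\dots\}$ assigns a multiplicity to each of these simplices. So the weight $n$ part of that construction is the $n$-th symmetric power of the cyclic circle. To obtain $B_n$ we collapse the simplices in which some multiplicity is at least $e$. Realization commutes with finite products and with colimits, so $B_n=U_n^+$. This gives the cofiber sequence, and Lemmas~\ref{lem:schur} and~\ref{lem:sphere} give (1).

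The $C_p$-invariant monic polynomials of degree $pn$ are those of the form $g(z^p)$. Such a polynomial lies in $V_{pn}$ or $U_{pn}$ exactly when $g$ lies in $V_n$ or $U_n$, respectively. Since $C_p$ acts freely on $\TT$, it has no fixed points on $P_n(\TT)$ when $p\nmid n$. This proves (2).
\end{proof}

\section{The topological cyclic homology of truncated polynomial algebras}\label{sec:tc}

In this section $S$ is any commutative ring. We reduce each $K$-group to finitely many weights.

By Proposition~\ref{prop:spheres}, $B_n$ has one stable cell of dimension $2\fl{n/e}$ and one of dimension $2\ce{n/e}-1$. Its connectivity therefore tends to infinity with $n$. So the sum in (C) is also a product, and the same holds after taking homotopy orbits. Then (A), (B) and (C) give a fiber sequence
\begin{equation}\label{eq:fiber}
K(S[x]/x^e,(x);\ZZ_p)\to\prod_{n\geq1}\tc^-[B_n]\xrightarrow{\ \phi-\can\ }\prod_{n\geq1}\tp[B_n].
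\end{equation}
Here $\can$ preserves the weight, and $\phi$ multiplies it by $p$.

Let $Z$ stand for one of the letters $B$, $X$, $Y$, so that $Z_n=Z_{pn}^{C_p}$. The Frobenius $\phi\colon\tc^-[Z_n]\to\tp[Z_{pn}]$ is obtained by applying $(-)^{h\TT}$ to
\begin{equation}\label{eq:frob}
T\otimes Z_n\xrightarrow{\ \phi_T\otimes 1\ }T^{tC_p}\otimes Z_n\longrightarrow(T\otimes Z_{pn})^{tC_p}.
\end{equation}
It is semilinear over the Frobenius $\tc^-\to\tp$ of $S$. Only the case $Z=B$ is needed for Theorem~\ref{thm:perfectoid}.

\begin{lem}\label{lem:ranges}
Let $n\geq1$.
\begin{enumerate}
\item If $p\nmid n$, then $\tp[B_n]=0$.
\item If $n>re$ and $k\leq 2r$, then $\can\colon\tc^-_k[B_n]\to\tp_k[B_n]$ is bijective.
\item Suppose that the cofiber of $\phi_T$ is $(\delta-2)$-truncated. Then $\phi\colon\tc^-_k[Z_n]\to\tp_k[Z_{pn}]$ is bijective for $k\geq2\ce{n/e}+\delta-1$.
\end{enumerate}
\end{lem}

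\begin{proof}
A finite $C_p$-complex is built from its fixed points by attaching finitely many free cells, and $(T\otimes-)^{tC_p}$ vanishes on these. This proves (1). It also shows that the second map in \eqref{eq:frob} is an equivalence.

The stable cells of $Z_n$ have dimension at most $2\ce{n/e}$. So the cofiber of the first map in \eqref{eq:frob} is $(2\ce{n/e}+\delta-2)$-truncated, and so are its homotopy fixed points. This proves (3).

If $n>re$, then $B_n$ is $2r$-connective. The fiber $\Sigma(T\otimes B_n)_{h\TT}$ of $\can$ is then $(2r+1)$-connective, which proves (2).
\end{proof}

\begin{prop}\label{prop:window}
Let $k$ and $r$ be integers with $k\leq2r$. Suppose that $\phi\colon\tc^-_k[B_n]\to\tp_k[B_{pn}]$ is bijective whenever $pn\leq re$. Then the map $\phi-\can$ in \eqref{eq:fiber} is surjective on $\pi_k$, and its kernel on $\pi_k$ projects isomorphically onto
\[\prod_{n\leq re<pn}\tc^-_k[B_n].\]
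\end{prop}

\begin{proof}
Fix an element $(y_n)$ of the target, and prescribe $x_n$ for $n\leq re<pn$. We must show that the equations
\[\phi(x_{n/p})-\can(x_n)=y_n\qquad(n\geq1)\]
have a unique solution, where $x_{n/p}=0$ if $p\nmid n$. For $n>re$ the equation determines $x_n$ from $x_{n/p}$, by Lemma~\ref{lem:ranges}(2). For $n\leq re$ with $p\mid n$ it determines $x_{n/p}$ from $x_n$, by hypothesis. For $n\leq re$ with $p\nmid n$ it imposes no condition, by Lemma~\ref{lem:ranges}(1).

Now fix $n'$ prime to $p$ and consider the chain $n',pn',p^2n',\dots$. If $n'\leq re$, it contains exactly one prescribed term, and we solve upwards and downwards from there. If $n'>re$, we solve upwards from $n'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:perfectoid}}\label{sec:perfectoid}

It remains to compute $\tc^-[B_n]$ over a perfectoid ring. We begin with the Thom isomorphism.

\begin{lem}\label{lem:thom}
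Suppose that $\pi_*T$ is concentrated in even degrees. Let $Z$ be a spectrum with $\TT$-action whose underlying spectrum is $S^{2a}$. Then $T\otimes Z\simeq\Sigma^{2a}T$ as $T$-modules with $\TT$-action.
\end{lem}

\begin{proof}
The homotopy fixed point spectral sequence of $T\otimes Z$ is concentrated in even degrees, so it degenerates. A generator of $\pi_{2a}(T\otimes Z)$ therefore lifts to an equivariant map $S^{2a}\to T\otimes Z$. Its $T$-linear extension is an equivalence.
\end{proof}

Now let $S=R$ be perfectoid. Put $\epsilon(n)=\ce{n/e}-\fl{n/e}$, which is $0$ if $e\mid n$ and $1$ otherwise. By Proposition~\ref{prop:spheres} and Lemma~\ref{lem:thom}, $T\otimes B_n$ is the fiber of an equivariant $T$-linear map $\Sigma^{2\fl{n/e}}T\to\Sigma^{2\ce{n/e}}T$. Such a map is an element of $\tc^-_{-2\epsilon(n)}=A\cdot v^{\epsilon(n)}$. So there is an $f_n\in A$ and a fiber sequence
\begin{equation}\label{eq:fn}
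T\otimes B_n\to\Sigma^{2\fl{n/e}}T\xrightarrow{\ f_nv^{\epsilon(n)}\ }\Sigma^{2\ce{n/e}}T.
\end{equation}
By (D), the odd homotopy groups of $\tc^-[B_n]$ and $\tp[B_n]$ are the cokernels of $f_nv^{\epsilon(n)}$ on $\tc^-_*$ and $\tp_*$. The even ones are the kernels. Since $\tc^-_{2j}=A\cdot u^j$ for $j\geq0$ and $uv=\xi$, we get isomorphisms of $A$-modules
\begin{equation}\label{eq:groups}
\tp_{2r-1}[B_n]\cong A/f_n\quad\text{for all }r,\qquad\tc^-_{2r-1}[B_n]\cong A/\xi^{\epsilon(n)}f_n\quad\text{for }n\leq re.
\end{equation}

\begin{prop}\label{prop:recursion}
Write $n=n'p^m$ with $p\nmid n'$. Up to a unit,
\[f_n=\prod_{0\leq j<m,\ e\nmid n'p^j}\phi^{m-j}(\xi).\]
\end{prop}

\begin{proof}
If $m=0$, then $A/f_n=0$ by Lemma~\ref{lem:ranges}(1), so $f_n$ is a unit. For any $n$, apply Lemma~\ref{lem:ranges}(3) with $\delta=0$ in a large odd degree. By \eqref{eq:groups} it gives a $\phi$-semilinear bijection
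\[A/\xi^{\epsilon(n)}f_n\longrightarrow A/f_{pn}.\]
Since $\phi$ is an automorphism of $A$, comparing annihilators gives $(f_{pn})=\big(\phi(\xi^{\epsilon(n)}f_n)\big)$. By induction on $m$, the two sides of the formula generate the same ideal. The right side is a nonzerodivisor, so they differ by a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfectoid}]
Each $f_n$ is a nonzerodivisor, so $\tc^-[B_n]$ and $\tp[B_n]$ have no even homotopy. By Lemma~\ref{lem:ranges}(3) with $\delta=0$, Proposition~\ref{prop:window} applies with $k=2r-1$ for every integer $r$. Hence \eqref{eq:fiber} and \eqref{eq:groups} show that the even $K$-groups vanish and that
\[K_{2r-1}(R[x]/x^e,(x);\ZZ_p)\cong\prod_{n\leq re<pn}A/\xi^{\epsilon(n)}f_n.\]

Let $\Lambda=\{1\leq n\leq re: e\nmid n\}$. This set is closed under taking divisors. Take $n=n'p^m$ in the product above, and put $h=|\Lambda\cap n'p^\NN|$. The integers $j\in[0,m]$ with $e\nmid n'p^j$ are $0,\dots,h-1$. Proposition~\ref{prop:recursion} and (E) therefore give
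\[A/\xi^{\epsilon(n)}f_n=A/\phi^m\big(\xi\,\phi^{-1}(\xi)\cdots\phi^{1-h}(\xi)\big)\cong W_h(R).\]
Each $n'\leq re$ prime to $p$ occurs exactly once, so by (F) the product is $\WW_\Lambda(R)$. Finally, $V_e\WW_r(R)$ consists of the Witt vectors in $\WW_{re}(R)$ whose coordinates vanish outside the multiples of $e$. This is the kernel of the surjective restriction map $\WW_{re}(R)\to\WW_\Lambda(R)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:curves}}\label{sec:curves}

Over an F-smooth ring we again use Proposition~\ref{prop:window}. We compute the surviving weights by descent, which reduces us to Proposition~\ref{prop:recursion}.

\subsection{The sheaves and the hypotheses}\label{ssec:sheaves}

We use the following facts from \cite[Theorems 7.1 and 7.2]{BMS2}. On a quasiregular semiperfectoid ring $S'$ the spectrum $T$ is even, and each $\pi_{2i}T$ is $p$-completely flat over $S'$. The ring $\cO=\tp_0$ has a complete Nygaard filtration $\cN^{\geq*}$ with graded pieces $\cN^i=\pi_{2i}T$. Moreover $\tp_{2i}=\cO\{i\}$ is invertible, and $\can$ identifies $\tc^-_{2i}$ with $\cN^{\geq i}\{i\}\subseteq\cO\{i\}$.

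Let $\cI\to\cO$ be the Hodge--Tate divisor. For any map $R\to S'$ with $R$ perfectoid, it is the base change of $\phi(\xi)A\subseteq A$. Put $\cI_m=\cI\otimes\phi^*\cI\otimes\dots\otimes(\phi^{m-1})^*\cI$. As in \cite{Rig}, sheaves take values in $D(\ZZ_p)$, so quotients of sheaves are cofibers.

Let $S$ be quasisyntomic. Choose a quasisyntomic cover of $S\widehat\otimes_{\ZZ_p}\ZZ_p[p^{1/p^\infty}]^\wedge_p$ by a quasiregular semiperfectoid ring, and let $S^\bullet$ be its \v{C}ech nerve over $S$. It receives a map from the \v{C}ech nerve $R^\bullet$ of $\ZZ_p\to\ZZ_p[p^{1/p^\infty}]^\wedge_p$. All terms of both nerves are quasiregular semiperfectoid, and those of $R^\bullet$ are $p$-torsion free. We have $\RG(S,\cF)=\Tot\cF(S^\bullet)$ for each of our sheaves, and $T(S)=\Tot T(S^\bullet)$ \cite[Sections 3 and 4]{BMS2}.

Write $\Delta_S$ for absolute prismatic cohomology and $\overline\Delta_S$ for Hodge--Tate cohomology \cite{BL}. The Nygaard completion of $\Delta_S\{j\}$ is $\RG(S,\cO\{j\})$, and $\cN^j\Delta_S=\RG(S,\cN^j)$.

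\begin{defn}[\cite{BM,Rig}]
A quasisyntomic ring $S$ is \emph{F-smooth} if, for every $j$, the complex $\Delta_S\{j\}$ is Nygaard complete and the fiber of $\phi_j\colon\cN^j\Delta_S\to\overline\Delta_S\{j\}$ has $p$-complete Tor amplitude in degrees $\geq j+2$. We write $\dim_\cN(S)\leq1$ if in addition $\cN^{\geq j}\Delta_S\in D^{[0,1]}(\ZZ_p)$ for every $j$.
\end{defn}

From now on $S$ is F-smooth with $\dim_\cN(S)\leq1$. Then $\RG(S,\cN^j)\in D^{[0,1]}$ for every $j$. The same bound holds for any complex with a complete $\NN$-indexed filtration whose graded pieces are of this form. Indeed the transition maps of the tower are surjective on $H^1$, so no $\lim^1$ appears in degree $2$.

\begin{lem}\label{lem:segal}
The cofiber of $\phi_T$ is $(-1)$-truncated.
\end{lem}

\begin{proof}
The motivic filtrations on $T$ and $T^{tC_p}$ are complete and exhaustive. On the $j$-th graded pieces, $\phi_T$ induces the $2j$-fold shift of
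\[\cN^j\Delta_S\xrightarrow{\ \phi_j\ }\overline\Delta_S\{j\}\longrightarrow\RG(S,\cO\{j\}/\cI);\]
see \cite[Section 7]{BMS2} and \cite[Section 6]{BL}. Modulo $p$ we have $\cI\cong\cO\{1-p\}$, both before and after Nygaard completion \cite[Section 2.2]{BM}. Thus $\overline\Delta_S\{j\}/p$ is the cofiber of a map $\Delta_S\{j+1-p\}/p\to\Delta_S\{j\}/p$, and likewise for the completions. Each $\Delta_S\{i\}$ is Nygaard complete, and hence lies in $D^{\leq1}$. By $p$-completeness, the second map above is an equivalence and $\overline\Delta_S\{j\}\in D^{\leq1}$.

So $\cofib(\phi_j)$ lies in $D^{\leq1}$. By F-smoothness it also lies in $D^{\geq j+1}$. It therefore vanishes for $j\geq1$. For $j\leq0$ its $2j$-fold shift is $(j-1)$-truncated.
\end{proof}

\subsection{The sheaves attached to spheres}

Let $Z$ be a spectrum with $\TT$-action whose underlying spectrum is $S^{2a}$. On quasiregular semiperfectoid rings put $L[Z]=\tp_0[Z]$ and $\cG_r[Z]=\tc^-_{2r}[Z]$. By Lemma~\ref{lem:thom}, $L[Z]$ is an invertible $\cO$-module which is compatible with base change and with tensor products in $Z$. By the same lemma, $\can$ identifies
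\begin{equation}\label{eq:G}
\cG_r[Z]=L[Z]\{r\}\otimes\cN^{\geq r-a}.
\end{equation}

\begin{lem}\label{lem:descent}
Over $S$ we have $\tau_{[2r-1,2r]}\tc^-[Z]\simeq\RG(S,\cG_r[Z])[2r]$, naturally in $Z$. The map $\can$ is injective on $\tc^-_{2r}[Z]$.
\end{lem}

\begin{proof}
The homotopy fixed point spectral sequence gives $\cG_r[Z]$ a complete filtration with graded pieces $\pi_{2j}(T\otimes Z)\cong\cN^{j-a}$ for $j\geq r$. Hence $\RG(S,\cG_r[Z])\in D^{[0,1]}$. Totalizing $\tau_{\geq2r}\tc^-[Z]$ over $S^\bullet$ gives a complete and exhaustive filtration of $\tc^-[Z]$ with graded pieces $\RG(S,\cG_r[Z])[2r]$. These lie in degrees $[2r-1,2r]$, which proves the first claim. In particular $\tc^-_{2r}[Z]=H^0(S,\cG_r[Z])$ injects into the same group for the cover of $S$, where $\can$ is injective.
\end{proof}

\begin{lem}\label{lem:identify}
For $n\geq1$, the cofiber of $\RG(S,\cG_r[X_n])\to\RG(S,\cG_r[Y_n])$ is $\RG(S,\cF_{n,r})$.
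\end{lem}

\begin{proof}
After summing over $r$, both $\cofib(\cG_r[X_n]\to\cG_r[Y_n])$ and $\cF_{n,r}$ are cofibers of maps between invertible graded $\tc^-_*$-modules. Their values on $S^\bullet$ are the derived base changes of their values on $R^\bullet$. So it suffices to identify them, naturally and as graded $\tc^-_*$-modules, on $p$-torsion free quasiregular semiperfectoid rings $S'$.

Choose a map $R\to S'$ with $R$ perfectoid. We have $\phi(\xi)=\xi^p+p\,\delta(\xi)$, where $\delta(\xi)$ is a unit. By induction, $\phi^j(\xi)$ is congruent modulo $\xi$ to $p$ times a unit for every $j\geq1$. So $\phi^j(\xi)$ acts injectively on each $\cN^i$, and hence on $\cO$. In particular $\cI_m$ and $\cJ_n$ are invertible ideals of $\cO$.

By base change from $R$, the map $L[X_n]\to L[Y_n]$ is multiplication by $f_n$ in suitable bases. By Proposition~\ref{prop:recursion}, $f_n$ generates $\cJ_n$. So \eqref{eq:G} identifies the cofiber with the discrete module
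\begin{equation}\label{eq:cofiber}
L[Y_n]\{r\}\otimes\Big(\cN^{\geq r-\ce{n/e}}\big/\cJ_n\cN^{\geq r-\fl{n/e}}\Big).
\end{equation}

It remains to identify the twist. Apply the previous paragraph in weight $l$, with an exponent larger than $l$ in place of $e$. Then $X_l\to Y_l$ is the inclusion $S^0\to S^{\CC(l)}$, and we find that $L[S^{\CC(l)}]=\cI_{v_p(l)}^{-1}$. By Proposition~\ref{prop:spheres}(1) it follows that
\[L[Y_n]\{r\}=\cL_t^{-1}\{r-1\}\otimes L[S^{\CC(n)}]\{1\}.\]
The module \eqref{eq:cofiber} is killed by $\mathfrak a=\cI_m\cN^{\geq1}$. So it is enough to trivialize $L[S^{\CC(n)}]\{1\}$ modulo $\mathfrak a$.

Dualizing $(\TT/C_n)_+\to S^0\to S^{\CC(n)}$ gives a cofiber sequence
\begin{equation}\label{eq:finite}
\tc^-[Z\otimes S^{-\CC(n)}]\to\tc^-[Z]\to(T\otimes Z)^{hC_n}.
\end{equation}
When $Z$ is a sphere of dimension $2$, this and \eqref{eq:G} give $\pi_2(T\otimes Z)^{hC_n}=L[Z]\{1\}/\mathfrak a$. The spheres $S^{\CC(n)}$ and $S^2$ are equal as $C_n$-spaces, and $L[S^2]\{1\}=\cO$. This gives the required natural trivialization.
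\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Since $r\geq2$, the inequality $pn\leq re$ implies $\ce{n/e}\leq r-1$. By Lemma~\ref{lem:segal} and Lemma~\ref{lem:ranges}(3) with $\delta=1$,
\begin{equation}\label{eq:bij}
\phi\colon\tc^-_k[Z_n]\to\tp_k[Z_{pn}]\quad\text{is bijective for }pn\leq re,\ k\geq2r-2,\ Z\in\{B,X,Y\}.
\end{equation}
So Proposition~\ref{prop:window} applies for $2r-2\leq k\leq2r$, and \eqref{eq:fiber} gives
\[K_k(S[x]/x^e,(x);\ZZ_p)\cong\prod_{n\leq re<pn}\tc^-_k[B_n]\qquad\text{for }k=2r-1,\ 2r-2.\]

We claim that $\tc^-_{2r-2}[X_n]\to\tc^-_{2r-2}[Y_n]$ is injective for $n\leq re$. By Lemma~\ref{lem:descent} it suffices to show that $\tp_{2r-2}[X_n]\to\tp_{2r-2}[Y_n]$ is injective. If $p\nmid n$, this map is bijective by Lemma~\ref{lem:ranges}(1). If $p\mid n$, then \eqref{eq:bij} identifies it with the map on $\tc^-_{2r-2}$ in weight $n/p$. The claim follows by induction on $n$.

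Now $\tc^-[B_n]$ is the fiber of $\tc^-[X_n]\to\tc^-[Y_n]$. By the claim and the long exact sequence, its homotopy groups in degrees $2r-1$ and $2r-2$ agree with those of the fiber of
\[\tau_{[2r-1,2r]}\tc^-[X_n]\to\tau_{[2r-1,2r]}\tc^-[Y_n].\]
By Lemmas~\ref{lem:descent} and~\ref{lem:identify}, this last fiber is $\RG(S,\cF_{n,r})[2r-1]$.
\end{proof}

\section{Comments on the statement of Theorem~\ref{thm:curves}}\label{sec:comments}

This section explains the two differences between Theorem~\ref{thm:curves} and Theorem 1.2 in the arXiv version of \cite{Rig}. It is not used in the proofs above.

The first difference concerns the weight $n=re$ when $p\nmid r$. The condition ``$up^{v_p(e)}\geq er$'' in \cite{Rig} assigns to this weight the formula for $e\nmid n$. For $e=1$ this would make $S$ a factor of the zero group $K_{2r-1}(S[x]/x,(x);\ZZ_p)$. With a strict inequality, the cases in \cite{Rig} agree with ours.

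The second difference is the line bundle. The argument of \cite{Rig} also arrives at $\cL_t$. It then replaces $\cL_t$ by $\cI^{\fl{t/p}}$, using the last lemma of its Section 4. This changes nothing when $t<p^2$. It also changes nothing when $S$ is an algebra over a perfectoid ring, since both bundles are then trivial. In general it changes the answer.

\begin{ex}
Take $S=\ZZ_2$, $e=3$ and $r=6$, so that the weights are $10\leq n\leq18$. The sheaves with $3\mid n$ vanish. We have $\cL_t^{-1}=L[S^\mu]$ for $\mu=\lambda_t$, whereas $\cI^{-\fl{t/2}}=L[S^\mu]$ for $\mu=\CC(1)^{\ce{t/2}}\oplus\CC(2)^{\fl{t/2}}$.

For either choice of $\mu$, Lemma~\ref{lem:descent} and \eqref{eq:finite} identify the factor $H^1$ in weight $n$ with $\pi_9(T\otimes S^\mu)^{hC_{2^m}}$. Here the first map of \eqref{eq:finite} is injective on $\pi_8$ because $\ZZ_2$ is torsion free. Since $9\geq2\dim_\CC\mu^{C_2}$, Lemma~\ref{lem:segal} and isotropy separation identify this group with the $2$-primary part of $\mathrm{TR}^{m+1}_{9-\mu}(\ZZ;2)$. By \cite[Theorem B(ii)]{AGH}, the latter group has order
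\[\prod_j2^{m-j}\big(5-\dim_\CC\mu^{C_{2^j}}\big),\]
where $j$ runs over the integers $0\leq j\leq m$ for which the bracket is positive. The $2$-adic valuations of these orders are as follows.
\[\begin{array}{c|cccccc|c}
n&10&11&13&14&16&17&\text{total}\\\hline
\text{using }\cL_t&4&1&0&1&8&0&14\\
\text{using }\cI^{\fl{t/2}}&4&1&0&1&6&0&12
\end{array}\]
By \cite[Theorem A]{AGH}, the group $K_{10}(\ZZ[x]/x^3,(x))$ has order $15!\cdot5!$, whose $2$-adic valuation is $14$. This agrees with Theorem~\ref{thm:curves}, while the formula with $\cI^{\fl{t/2}}$ gives a group four times too small.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AGH} V.~Angeltveit, T.~Gerhardt and L.~Hesselholt, \emph{On the $K$-theory of truncated polynomial algebras over the integers}, J. Topol. 2 (2009), 277--294.

\bibitem{Arnold} V.~I.~Arnold, \emph{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. 21 (1970).

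\bibitem{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem{BM} B.~Bhatt and A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi 11 (2023); arXiv:2202.04818.

\bibitem{BMS1} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018), 219--397.

\bibitem{BMS2} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019), 199--310.

\bibitem{Cohn} A.~Cohn, \emph{\"Uber die Anzahl der Wurzeln einer algebraischen Gleichung in einem Kreise}, Math. Z. 14 (1922), 110--148.

\bibitem{Hes} L.~Hesselholt, \emph{The big de Rham--Witt complex}, Acta Math. 214 (2015), 135--207.

\bibitem{HM1} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997), 29--101.

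\bibitem{HM2} L.~Hesselholt and I.~Madsen, \emph{Cyclic polytopes and the $K$-theory of truncated polynomial algebras}, Invent. Math. 130 (1997), 73--97.

\bibitem{HN} L.~Hesselholt and T.~Nikolaus, \emph{Algebraic $K$-theory of planar cuspidal curves}, in $K$-theory in algebra, analysis and topology, Contemp. Math. 749, Amer. Math. Soc., 2020.

\bibitem{LW} R.~Liu and G.~Wang, \emph{Topological cyclic homology of local fields}, Invent. Math. 230 (2022).

\bibitem{Mathew} A.~Mathew, \emph{Some recent advances in topological Hochschild homology}, Bull. Lond. Math. Soc. 54 (2022); arXiv:2101.00668.

\bibitem{McCarthy} R.~McCarthy, \emph{Relative algebraic $K$-theory and topological cyclic homology}, Acta Math. 179 (1997), 197--222.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem{Rig} N.~Riggenbach, \emph{$K$-theory of truncated polynomials}, arXiv:2211.11110.

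\bibitem{Schur} I.~Schur, \emph{\"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt sind}, J. Reine Angew. Math. 147 (1917), 205--232.

\bibitem{Speirs} M.~Speirs, \emph{On the $K$-theory of truncated polynomial algebras, revisited}, Adv. Math. 366 (2020); arXiv:1901.10602.

\bibitem{Sul1} Y.~J.~F.~Sulyma, \emph{Floor, ceiling, slopes, and $K$-theory}, Ann. $K$-Theory 8 (2023); arXiv:2110.04978.

\bibitem{Sul2} Y.~J.~F.~Sulyma, \emph{$\mathrm{RO}(G)$-graded norms for de Rham--Witt forms}, arXiv:2611.12043.

\end{thebibliography}

\end{document}
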